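\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SQSP}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf The leading Kazhdan--Lusztig coefficients of braid matroids by a change of variables}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Gao, Proudfoot, Yang, and Zhang determined the leading Kazhdan--Lusztig coefficient of a braid matroid of even rank by counting series-parallel matroids. We give a short proof of their formula that starts from the defining recursion. After an explicit change of variables, the generating function of the braid Kazhdan--Lusztig polynomials becomes $ve^{-v^2/2}$, and the formula is read off from a second order expansion of this identity. The same expansion gives the formula of Ferroni and Larson in odd rank, the number of simple series-parallel matroids of rank $n$ on $2n-2$ elements, and the leading inverse Kazhdan--Lusztig coefficients.
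\end{quote}}

\noindent\emph{AMS Classification 2020:} 05B35, 05A15

\section{Introduction}

Elias, Proudfoot, and Wakefield \cite[Theorem 2.2]{EPW} attached to each loopless matroid $M$ its {\bf Kazhdan--Lusztig polynomial} $P_M(t)$. It depends only on the lattice of flats, equals $1$ in rank zero, has degree less than $\frac12\rk M$ in positive rank, and satisfies
\begin{equation}\label{def}
t^{\rk M}P_M(t^{-1})=\sum_{X}\chi_{M|_X}(t)\,P_{M/X}(t).
\end{equation}
Here $X$ runs over the flats of $M$, and $\chi$ is the characteristic polynomial. This note concerns the {\bf braid matroid} $B_n$, the cycle matroid of the complete graph $K_n$, which has rank $n-1$.

A {\bf quasi series-parallel} matroid is one whose connected components are all series-parallel. Write $\SQSP(N,k)$ for the set of simple quasi series-parallel matroids of rank $k$ with ground set $[N]=\{1,\ldots,N\}$. Ferroni and Larson showed that the coefficients of $P_{B_n}(t)$ count these matroids.

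\begin{theorem}{\em\cite[Theorem 1.1]{FL}}\label{FL}
For all $n\geq1$ and $i\geq 0$, we have $[t^i]P_{B_n}(t)=|\SQSP(n-1,n-1-i)|$.
\end{theorem}

They then used a bijection with triangular cacti to find the leading coefficient in odd rank, settling a conjecture from \cite{EPW}.

\begin{theorem}{\em\cite[Corollary 2.12]{FL}}\label{odd}
If $n>1$, then $[t^{n-1}]P_{B_{2n}}(t)=(2n-1)^{n-2}(2n-3)!!$.
\end{theorem}

The case of even rank is the main theorem of Gao, Proudfoot, Yang, and Zhang. Our purpose is to give it a simpler proof.

\begin{theorem}{\em\cite[Theorem 1.3]{GPYZ}}\label{even}
If $n>1$, then
$$[t^{n-2}]P_{B_{2n-1}}(t)=|\SQSP(2n-2,n)|=(2n-1)^{n-2}(2n-3)!!-\frac{(n-2)(n-1)^{n-5}(2n-1)!}{3\,(n-2)!}.$$
\end{theorem}

The two companion results of \cite{GPYZ} will follow with a few more lines each. The first is about the number $E_n$ of connected members of $\SQSP(2n-2,n)$, that is, of simple series-parallel matroids of rank $n$ on $[2n-2]$.

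\begin{corollary}{\em\cite[Corollary 1.6]{GPYZ}}\label{conn}
If $n>1$, then
$$E_n=(2n-1)^{n-2}(2n-3)!!-\frac{(n-2)(n-1)^{n-5}(2n-1)!}{3\,(n-2)!}-\frac{(n+1)(n-1)^{n-3}(2n-3)!}{3\,(n-1)!}.$$
\end{corollary}

The second is about the {\bf inverse Kazhdan--Lusztig polynomial} $Q_M(t)$ of Gao and Xie \cite{GX}, which we recall in Section \ref{sec-inverse}.

\begin{theorem}{\em\cite[Theorem 1.7]{GPYZ}}\label{inverse}
If $n>1$, then
$$[t^{n-1}]Q_{B_{2n}}(t)=(2n-1)^{n-2}(2n-3)!!\qquad\text{and}\qquad[t^{n-2}]Q_{B_{2n-1}}(t)=\frac{(n-1)^{n-5}(2n-1)!}{3\,(n-2)!}.$$
\end{theorem}

We know of two earlier routes to Theorem \ref{even}, and both begin with Theorem \ref{FL}. The proof in \cite{GPYZ} reduces to Theorem \ref{odd} by analyzing the fibers of a deletion map $\SQSP(2n-1,n)\to\SQSP(2n-2,n)$, which it counts using Husimi graphs and Abel's identity. Later, Proudfoot, Xu, and Young \cite{PXY} found a formula for the number of simple series-parallel matroids of any rank and size, by applying Lagrange inversion and a series of Stirling number identities to a generating function from \cite{FL}. Their formula recovers $E_n$, and Theorem \ref{even} follows once the disconnected matroids are counted as well.

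Our proof counts no matroids. We work with the series
$$F_q(u):=\sum_{n\geq1}q^{n-1}P_{B_n}(q^{-2})\frac{u^n}{n!},$$
in which the leading coefficients are the terms of order $q$ and $q^2$. In Section \ref{sec-change} we deduce from \eqref{def} that $F_q(\phi_q(v))=ve^{-v^2/2}$ for an elementary function $\phi_q$. In Section \ref{sec-main} we expand this identity to order $q^2$, which proves Theorems \ref{odd} and \ref{even} together, as well as Corollary \ref{conn}. Section \ref{sec-inverse} treats Theorem \ref{inverse}. The calculation of the coefficients in Theorems \ref{odd} and \ref{even} uses only \eqref{def}, the compositional formula, and Lagrange inversion. Theorem \ref{FL} enters only to translate the answers into statements about $\SQSP(2n-2,n)$ and $E_n$.

\section{A change of variables for \boldmath{$F_q(u)$}}\label{sec-change}

All series in this section are formal power series with coefficients in $\Q[q,q^{-1}]$, and $(1+x)^c$ means $\exp(c\log(1+x))$. The {\bf compositional formula} \cite[Theorem 5.1.4]{EC2} says that, for $f=\sum_{n\geq1}f_nu^n/n!$ and $g=\sum_{n\geq1}g_nu^n/n!$,
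$$n!\,[u^n]\,g(f(u))=\sum_{\pi}g_{|\pi|}\prod_{b\in\pi}f_{|b|},$$
where $\pi$ runs over the set partitions of $[n]$. These partitions also index the flats of $B_n$. The restriction to the flat $\pi$ is $\bigoplus_{b\in\pi}B_{|b|}$, the contraction simplifies to $B_{|\pi|}$, and their ranks add up to that of $B_n$:
\begin{equation}\label{ranks}
n-1=(|\pi|-1)+\sum_{b\in\pi}(|b|-1).
\end{equation}
The recursion \eqref{def} therefore becomes a functional equation. It is due to Gedeon, Proudfoot, and Young \cite[Equation (7)]{GPY}, and we include the proof in our normalization.

\begin{lemma}\label{functional}
Let $K_q(u):=q\big((1+qu)^{1/q^2}-1\big)$. Then $F_{1/q}=F_q\circ K_q$.
\end{lemma}

\begin{proof}
Take $M=B_n$ and $t=q^{-2}$ in \eqref{def}, and multiply by $q^{n-1}$. By \eqref{ranks}, the result is
$$q^{1-n}P_{B_n}(q^2)=\sum_{\pi}q^{|\pi|-1}P_{B_{|\pi|}}(q^{-2})\prod_{b\in\pi}q^{|b|-1}\chi_{B_{|b|}}(q^{-2}).$$
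Since $\chi_{B_k}(t)=(t-1)\cdots(t-k+1)=\frac{k!}{t}\binom tk$, the binomial theorem gives
$$\sum_{k\geq1}q^{k-1}\chi_{B_k}(q^{-2})\frac{u^k}{k!}=K_q(u).$$
Now apply the compositional formula.
\end{proof}

Our change of variables is
\begin{align}
\phi_q(v)&:=(v+q)\,(1+qv)^{1/q^2}e^{-v/q}-q\label{phi1}\\
&\phantom{:}=(v+q)\exp\Big(-\frac{v^2}{2}+q\,\frac{v^3}{3}-q^2\,\frac{v^4}{4}+\cdots\Big)-q.\label{phi2}
\end{align}
This series has no constant term, and \eqref{phi2} shows that it involves no negative powers of $q$.

\begin{proposition}\label{key}
We have $F_q(\phi_q(v))=ve^{-v^2/2}$.
\end{proposition}

\begin{proof}
By \eqref{phi1},
$$1+q\,\phi_{1/q}(v)=(1+qv)\,(1+v/q)^{q^2}e^{-qv}.$$
The $(1/q^2)$-th power of the right-hand side is $(1+qv)^{1/q^2}(1+v/q)\,e^{-v/q}=1+\phi_q(v)/q$. In other words, $K_q\circ\phi_{1/q}=\phi_q$, so Lemma \ref{functional} gives
$$F_{1/q}\circ\phi_{1/q}=F_q\circ K_q\circ\phi_{1/q}=F_q\circ\phi_q.$$

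The degree bound on $P_{B_n}(t)$ says that $F_q$ involves no negative powers of $q$ and that $F_0(u)=u$. Each coefficient of $F_q\circ\phi_q$ is thus a polynomial in $q$ that is unchanged by $q\mapsto1/q$. Such a polynomial is constant, so $F_q(\phi_q(v))=F_0(\phi_0(v))=ve^{-v^2/2}$.
\end{proof}

\begin{remark}
The choice of $\phi_q$ comes from the work of Ferroni and Larson. Building on Drake \cite[Example 1.5.1]{Drake}, they express the generating function of series-parallel matroids as an integral of the compositional inverse of
$$x(w)=\log(1+w)+t^{-1}\log(1+tw)-w$$
\cite[Proposition 2.3]{FL}. With $t=q^{-2}$, we have $\phi_q(v)=q(e^{t\,x(qv)}-1)$. What we add is the observation that, if $w$ is kept as the independent variable, then the Kazhdan--Lusztig generating function has a closed form that can be checked directly against \eqref{def}. The strategy of verifying a proposed solution through a symmetry under $t\mapsto t^{-1}$ was used for uniform matroids in \cite{GPY}.
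\end{remark}

\section{Proofs of Theorems \ref{odd} and \ref{even} and Corollary \ref{conn}}\label{sec-main}

From now on, the variables $u$ and $v$ are related by
$$u=ve^{-v^2/2},\qquad\text{so that}\qquad\frac{du}{dv}=(1-v^2)e^{-v^2/2}\qquad\text{and}\qquad\theta:=u\frac{d}{du}=\frac{v}{1-v^2}\,\frac{d}{dv}.$$
The operator $\theta$ multiplies the coefficient of $u^N$ by $N$. For any power series $H$ and any $N\geq 1$, {\bf Lagrange inversion} \cite[Section 5.4]{EC2} gives
\begin{equation}\label{lagrange}
[u^N]H(v)=\frac1N\,[v^{N-1}]\,H'(v)\,e^{Nv^2/2}.
\end{equation}
In particular, for $n>1$,
\begin{equation}\label{powers}
\begin{gathered}
{[u^{2n-1}]}\,v=\frac{(2n-1)^{n-2}}{2^{n-1}(n-1)!},\\
[u^{2n-2}]\,v^2=\frac{(n-1)^{n-3}}{(n-2)!},\qquad
[u^{2n-2}]\,v^4=\frac{2(n-2)(n-1)^{n-4}}{(n-2)!}.
\end{gathered}
\end{equation}

Let $a_n:=[t^{n-1}]P_{B_{2n}}(t)$ and $b_n:=[t^{n-2}]P_{B_{2n-1}}(t)$. By the definition of $F_q$,
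$$F_q(u)=u+q\,\alpha(u)+q^2\beta(u)+O(q^3),$$
where
$$\alpha(u)=\sum_{n\geq1}a_n\frac{u^{2n}}{(2n)!}\qquad\text{and}\qquad\beta(u)=\sum_{n\geq2}b_n\frac{u^{2n-1}}{(2n-1)!}.$$
The exponential in \eqref{phi2} is $e^{-v^2/2}\big(1+q\frac{v^3}{3}+q^2(\frac{v^6}{18}-\frac{v^4}{4})+O(q^3)\big)$. Hence
$$\phi_q(v)=u+q\,\xi+q^2\eta+O(q^3),$$
where
\begin{equation}\label{xieta}
\xi=e^{-v^2/2}\Big(1+\frac{v^4}{3}\Big)-1\qquad\text{and}\qquad\eta=u\Big(\frac{v^2}{3}-\frac{v^4}{4}+\frac{v^6}{18}\Big).
\end{equation}

\begin{lemma}\label{expansion}
We have
$$\alpha(u)=-\xi,\qquad\alpha'(u)=v-\frac{v^3}{3},\qquad\text{and}\qquad\frac{\alpha'(u)-\beta(u)}{u}=1+\frac{v^4}{12}-\frac{v^6}{18}.$$
\end{lemma}

\begin{proof}
Proposition \ref{key} says that $F_q(\phi_q(v))=u$. The coefficients of $q$ and $q^2$ in this identity are
$$\xi+\alpha(u)=0\qquad\text{and}\qquad\eta+\xi\,\alpha'(u)+\beta(u)=0.$$
From the first equation,
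$$\alpha'(u)=-\frac{d\xi/dv}{du/dv}=\frac{v-\frac43v^3+\frac13v^5}{1-v^2}=v-\frac{v^3}{3}.$$
From the second,
$$\frac{\alpha'(u)-\beta(u)}{u}=\frac{\eta+(1+\xi)\,\alpha'(u)}{u}=\frac{v^2}{3}-\frac{v^4}{4}+\frac{v^6}{18}+\Big(1+\frac{v^4}{3}\Big)\Big(1-\frac{v^2}{3}\Big)=1+\frac{v^4}{12}-\frac{v^6}{18}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{odd} and \ref{even}]
Applying $\theta$ to the last two formulas of Lemma \ref{expansion}, we get
$$\theta\,\alpha'(u)=v\qquad\text{and}\qquad\theta\Big(\frac{\alpha'(u)-\beta(u)}{u}\Big)=\frac{v^4}{3}.$$
Take the coefficient of $u^{2n-1}$ in the first equation and that of $u^{2n-2}$ in the second. By \eqref{powers},
$$\frac{a_n}{(2n-2)!}=\frac{(2n-1)^{n-2}}{2^{n-1}(n-1)!}\qquad\text{and}\qquad(2n-2)\,\frac{a_n-b_n}{(2n-1)!}=\frac{2(n-2)(n-1)^{n-4}}{3\,(n-2)!}.$$
That is,
$$a_n=(2n-1)^{n-2}(2n-3)!!\qquad\text{and}\qquad b_n=a_n-\frac{(n-2)(n-1)^{n-5}(2n-1)!}{3\,(n-2)!}.$$
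Finally, $b_n=|\SQSP(2n-2,n)|$ by Theorem \ref{FL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conn}]
By Theorem \ref{FL}, we have $F_q'(u)=\sum_{N,k\geq0}|\SQSP(N,k)|\,q^{2k-N}u^N/N!$. The weight $q^{2k-N}$ is multiplicative over direct sums, so by the exponential formula \cite[Corollary 5.1.6]{EC2}, the series $\log F_q'(u)$ enumerates the connected matroids with the same weight. Its coefficient of $q^2$ is $\beta'(u)-\frac12\alpha'(u)^2$, whence
$$b_n-E_n=(2n-2)!\,[u^{2n-2}]\,\tfrac12\alpha'(u)^2.$$
Since $\theta\big(\frac12\alpha'(u)^2\big)=v\,\alpha'(u)=v^2-\frac13v^4$, Equation \eqref{powers} gives
$$b_n-E_n=(2n-3)!\,[u^{2n-2}]\Big(v^2-\frac{v^4}{3}\Big)=\frac{(n+1)(n-1)^{n-3}(2n-3)!}{3\,(n-1)!}.$$
Now substitute the value of $b_n$ from Theorem \ref{even}.
\end{proof}

\section{Proof of Theorem \ref{inverse}}\label{sec-inverse}

The polynomial $Q_M(t)$ equals $1$ when $M$ has rank zero. For loopless $M$ of positive rank, it has degree less than $\frac12\rk M$ and is determined by the relation
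\begin{equation}\label{defQ}
\sum_XP_{M|_X}(t)\,(-1)^{\rk M/X}Q_{M/X}(t)=0,
\end{equation}
where $X$ runs over all flats \cite[Theorems 1.2 and 1.3]{GX}. Let
$$G_q(u):=\sum_{n\geq1}(-q)^{n-1}Q_{B_n}(q^{-2})\frac{u^n}{n!}.$$

\begin{lemma}\label{G}
With $u=ve^{-v^2/2}$, we have $G_q(u)=\phi_q(v)$.
\end{lemma}

\begin{proof}
Take $M=B_n$ with $n>1$ and $t=q^{-2}$ in \eqref{defQ}, and multiply by $q^{n-1}$. Kazhdan--Lusztig polynomials are multiplicative over direct sums \cite[Proposition 2.7]{EPW}, so \eqref{ranks} and the compositional formula show that $G_q\circ F_q$ is the identity. By Proposition \ref{key}, $G_q(u)=G_q(F_q(\phi_q(v)))=\phi_q(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The coefficients of $q$ and $q^2$ in Lemma \ref{G} are
$$-\sum_{n\geq1}[t^{n-1}]Q_{B_{2n}}(t)\,\frac{u^{2n}}{(2n)!}=\xi\qquad\text{and}\qquad\sum_{n\geq2}[t^{n-2}]Q_{B_{2n-1}}(t)\,\frac{u^{2n-1}}{(2n-1)!}=\eta.$$
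As $\xi=-\alpha(u)$, the first equation says that $[t^{n-1}]Q_{B_{2n}}(t)=a_n$. For the second, \eqref{xieta} gives $\theta(\eta/u)=\frac13(2v^2-v^4)$. By \eqref{powers},
$$[t^{n-2}]Q_{B_{2n-1}}(t)=\frac{(2n-1)!}{2n-2}\,[u^{2n-2}]\,\frac{2v^2-v^4}{3}=\frac{(n-1)^{n-5}(2n-1)!}{3\,(n-2)!}.\qedhere$$
\end{proof}

\begin{remark}
Lemma \ref{G} gives the lower coefficients too. We have $\phi_q'(v)=(1-v^2)(1+qv)^{1/q^2-1}e^{-v/q}$. Applying \eqref{lagrange} with $H=\phi_q$ and substituting $v=-w/q$, we find that
$$Q_{B_n}(t)=(n-1)!\,[w^{n-1}]\,(1-tw^2)(1-w)^{t-1}e^{tw+ntw^2/2}$$
for all $n\geq1$. For example, $Q_{B_4}(t)=6+t$ and $Q_{B_5}(t)=24+10t$.
\end{remark}

\end{document}
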